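\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\V}{\mathcal V}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
\textbf{\large EXCLUSION BEYOND THE DIAGONAL\\ IN THE ECOLOGICAL SUCCESSION MODEL}%
\footnote{\textit{Subject classification.} 60K35. \textit{Key words and phrases.} Competition model, contact process, strict inequality, complete convergence.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
In Lanchier's succession model, brackens and beeches give birth at rates $\lambda_1$ and $\lambda_2$, brackens turn into beeches, and beeches die. The brackens are known to disappear when $\lambda_1\le\lambda_2$ and the initial law is translation invariant. We prove that they disappear from every initial configuration in a strictly larger cone $\lambda_1\le K\lambda_2$, $K>1$, and that complete convergence holds there. Up to an explicit curve above the diagonal, extinction is exponentially fast. We also identify the exact asymptotic slope separating exclusion from coexistence at large birth rates. Except in the one-dimensional nearest neighbor case, this slope is finite and coexistence is possible for every $\lambda_2$.
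\end{abstract}

\section{Introduction}

Lanchier (2003, 2005) models the replacement of bracken by beech with a Markov process $\eta_t:\Z^d\to\{0,1,2\}$, where 0 is a vacant site, 1 a bracken and 2 a beech. Let $\V=\{y\in\Z^d:0<\|y\|\le M\}$ be nonempty, the norm being invariant under permutations and sign changes of the coordinates, and put $N=|\V|$. Then $N=2$ in the one-dimensional nearest neighbor case and $N\ge4$ otherwise. If $v_i$ is the fraction of sites of $x+\V$ in state $i$, the transitions at $x$ are
$$0\to1\ \text{at rate }\lambda_1v_1,\qquad 0\to2\ \text{at rate }\lambda_2v_2,\qquad 1\to2\ \text{at rate }1,\qquad 2\to0\ \text{at rate }1.$$
On their own, the beeches form a contact process with parameter $\lambda_2$. We write $\lambda_c$ for its critical value and $\mu_2$ for its upper invariant measure. \emph{Coexistence} means that some stationary distribution concentrates on configurations with infinitely many brackens and beeches.

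The main theorem of Lanchier (2003) says that $\eta_t\Rightarrow\mu_2$ if $\lambda_2>\lambda_c$, $\lambda_1\le\lambda_2$ and $\eta_0$ is translation invariant with infinitely many beeches (infinitely many occupied sites suffice when $\lambda_1=\lambda_2$). He also obtains coexistence for the planar nearest neighbor model when $\lambda_1$ is large enough and $\lambda_2$ is small. We know of no later improvement for this model. For the multitype contact process, in which both types simply die, the larger birth rate wins. This was proved by Neuhauser (1992) and extended to a complete convergence theorem by Mountford, Barrios Pantoja and Valesin (2019).

The diagonal $\lambda_1=\lambda_2$ is also the mean-field threshold: the beeches leave a fraction $1/\lambda_2$ of the sites vacant, so rare brackens grow at rate $\lambda_1/\lambda_2-1$. Our first result shows that it is not the threshold on the lattice. Let $\tau$ be the time at which the whole population disappears. We say that \emph{complete convergence} holds if, for every initial configuration,
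$$\eta_t\ \Rightarrow\ P(\tau<\infty)\,\delta_0+P(\tau=\infty)\,\mu_2,$$
where $\delta_0$ is the point mass at the empty configuration. This rules out coexistence, and gives $\eta_t\Rightarrow\mu_2$ whenever infinitely many sites are initially occupied.

\begin{theor}\label{decay}
Suppose that $\lambda_1\le\lambda_2+10^{-7}N^{-2}(1+\lambda_2)^{-2}$.
\begin{enumerate}
\item[a.] There are $C,\beta>0$ such that, for all $\eta_0$, $x$ and $t$,
$$P(\eta_t(x)=1)\le Ce^{-\beta t}\qquad\text{and}\qquad \E\,|\eta_t^{-1}(1)|\le Ce^{-\beta t}\,|\eta_0^{-1}(1)|.$$
\item[b.] Complete convergence holds.
\end{enumerate}
\end{theor}

The closest result of this kind that we know is due to Finn and Stauffer (2022). They show that a type subject to conversion dies out in first passage competition even if it is slightly faster than its rival. Their model has no deaths, and the second type can overrun the first.

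We next locate the transition at large birth rates. If both rates are large and $\lambda_1/\lambda_2=\theta$, a dead beech is replaced almost at once. When $k$ of its neighbors are brackens, its successor is a bracken with probability close to
$$f_\theta(k)=\frac{\theta k}{\theta k+N-k}.$$
For $\theta\ge1$, let $\zeta^\theta_t\subset\Z^d$ be the spin system in which particles die at rate 1 and an empty site with $k$ occupied neighbors is filled at rate $f_\theta(k)$. Define
$$\theta_c=\inf\{\theta\in[1,\infty):\zeta^\theta\text{ survives from one site with positive probability}\},$$
with $\inf\varnothing=\infty$.

\begin{theor}\label{slope}
The asymptotic slope of the transition is $\theta_c$, in the following sense.
\begin{enumerate}
\item[a.] For each $\theta<\theta_c$ there is $\lambda_0<\infty$ such that complete convergence holds whenever $\lambda_2\ge\lambda_0$ and $\lambda_1\le\theta\lambda_2$. If $N=2$, one value of $\lambda_0$ works for all $\lambda_1$.
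\item[b.] For each finite $\theta>\theta_c$ there is $\lambda_0<\infty$ such that coexistence occurs whenever $\lambda_1\ge\max(\lambda_0,\theta\lambda_2)$.
\item[c.] If $N=2$ then $\theta_c=\infty$. Otherwise $(N-1)/(N-2)\le\theta_c<\infty$.
\end{enumerate}
\end{theor}

For example, $\theta_c\ge3/2$ for the planar nearest neighbor model. The two theorems combine into a statement about the whole parameter space.

\begin{theor}\label{cones}
There is $K_1>1$ such that complete convergence holds whenever $\lambda_1\le K_1\lambda_2$. If $N>2$, there is $K_2<\infty$ such that coexistence occurs whenever $\lambda_1\ge K_2(1+\lambda_2)$.
\end{theor}

To see this, fix $\theta\in(1,\theta_c)$, take $\lambda_0$ from Theorem \ref{slope}a, and choose $K_1\in(1,\theta]$ with $(K_1-1)\lambda_0\le10^{-7}N^{-2}(1+\lambda_0)^{-2}$. Theorem \ref{decay} then covers $\lambda_2\le\lambda_0$. The second claim follows from parts b and c of Theorem \ref{slope}.

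Lanchier (2003) suggested that coexistence is impossible in $d=1$ when $\lambda_2>\lambda_c$. Theorem \ref{slope} confirms this for nearest neighbors and large $\lambda_2$, and shows that it fails for every longer range. We do not settle the nearest neighbor case for all $\lambda_2>\lambda_c$. Nor do we prove that a single curve separates exclusion from coexistence at finite rates.

Sect.~\ref{construction} constructs the process and the lineages of the brackens. The two parts of Theorem \ref{decay} are proved in Sects.~\ref{loops} and \ref{convergence}. Sect.~\ref{limit} studies $\zeta^\theta$ and proves Theorem \ref{slope}c. Parts a and b of Theorem \ref{slope} occupy Sects.~\ref{exclusion} and \ref{coexistence}.

\section{Construction and properties of the lineages}\label{construction}

We use a graphical representation with time in $\R$. For $y-x\in\V$, arrows from $x$ to $y$ occur at rate $\max(\lambda_1,\lambda_2)/N$. Each carries an independent label $U$, uniform on $[0,1]$. Put $\lambda=\min(\lambda_1,\lambda_2)$ and call an arrow \emph{common} if $U\le\lambda/\max(\lambda_1,\lambda_2)$. Common arrows are open to both species, and the others only to the species with the larger birth rate. An individual gives birth through an arrow open to it if the target is vacant.

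Each site also receives $\bullet$'s at rate 1, which turn a bracken into a beech, and $\times$'s at rate 1, which kill a beech. Both are called \emph{marks}. At any time a site responds to at most one kind of mark. The law of $\eta_t$ is therefore the same if we use a single family of marks, each of which changes 1 into 2 or 2 into 0. We use a single family in Sect.~\ref{loops} and two independent families elsewhere.

A \emph{path} is a right-continuous step function from a time interval to $\Z^d$ that jumps only along arrows. Its jumps have size at most $R=\max_{y\in\V}\|y\|_\infty$. The expected number of paths of duration $t$ with $n$ jumps that start, or end, at a given point is $(\max(\lambda_1,\lambda_2)\,t)^n/n!$. We refer to the resulting linear bound on the spread of paths as \emph{finite speed}.

If $\eta_t(z)=1$, we can follow this bracken back to its birth, then its parent, and so on to time 0. The resulting path is its \emph{lineage}. It is occupied by brackens at all times, it meets no $\bullet$, and each of its jumps lands on a vacant site. Since brackens are converted at rate 1, the strong Markov property gives
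\begin{equation}\label{persist}
P(\eta_s(x)=1\text{ for some }s\in[t-T,t])\ \le\ e^{T}\,P(\eta_t(x)=1).
\end{equation}

A \emph{beech path} uses only arrows open to the beeches and meets no $\times$. Let $\xi^{y,s}_t$ be the set of sites reached at time $t$ by beech paths from $(y,s)$. Let $\bar\xi_t$ be the set of sites reached by beech paths from arbitrarily early times. Then $\bar\xi_t$ is the stationary contact process with law $\mu_2$, and its density $\rho$ equals the survival probability of $\xi^{y,s}$.

The complete convergence theorem for the contact process states in particular that $P(x\in\xi^{y,s}_t)\to\rho^2$; see Bezuidenhout and Grimmett (1990) and Liggett (1999), Sect.~I.2. By asymptotic independence, the probability that $\xi^{y,s}$ survives and that $(x,t)$ is reached from $\Z^d\times\{s\}$ also tends to $\rho^2$. Hence
\begin{equation}\label{couple}
\lim_{t\to\infty}P\big(\xi^{y,s}\text{ survives},\ x\in\bar\xi_t\setminus\xi^{y,s}_t\big)=0.
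\end{equation}

\section{Proof of Theorem \ref{decay}a}\label{loops}

A bracken lineage cannot come back to a site that has received exactly one mark since the lineage left it, because that site holds a beech. We show that a lineage of the contact process avoids such returns only with exponentially small probability. This compensates for a slightly larger birth rate. The counting argument is in the spirit of the pattern theorem of Kesten (1963) and the resampling method of van den Berg and Kesten (1993).

Let $m_t(y,z)$ be the probability that $\eta_t(z)=1$ and that the lineage of this bracken starts at $y$. We will find a function $g_t$, independent of $\eta_0$, with
\begin{equation}\label{goal}
m_t(y,z)\le g_t(z-y)\qquad\text{and}\qquad\sum_zg_t(z)\le Ce^{-\beta t}.
\end{equation}
Summing over $y$, or over $z$, then gives the two bounds of the theorem.

If $\lambda_1<1$, it suffices to count the paths that use arrows open to the brackens and meet no mark, since their expected number is $e^{(\lambda_1-1)t}$. So assume $\lambda_1\ge1$, which gives $\lambda\ge1-10^{-7}$, and put
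$$\theta=\frac{\lambda_1}{\lambda}\ge1,\qquad h=\frac1{6\lambda},\qquad p=\Big(\frac\lambda N\Big)^2\,\frac{h^5}{5!}\,e^{-(2+4\lambda)h}.$$
We have $(2+4\lambda)h\le1.01$ and $6^5\cdot5!=933120$, so $p\ge3\cdot10^{-7}N^{-2}\lambda^{-3}$. By hypothesis, $\theta-1\le10^{-7}N^{-2}\lambda^{-3}$. Therefore
\begin{equation}\label{constants}
\theta<1+p\qquad\text{and}\qquad e\,\theta\le3.
\end{equation}

Let $\hat\xi_t$ be the contact process started from $(y,0)$ that uses the common arrows and is killed by the marks. If $\eta_0(y)\ne0$, all sites of $\hat\xi_t$ are occupied in $\eta_t$. Call a path from $(y,0)$ \emph{free} if it uses common arrows, meets no mark, and each of its jumps lands on a site that was not in $\hat\xi$ just before. A similar notion is used by Mountford, Barrios Pantoja and Valesin (2019). If $z\in\hat\xi_t$, there is exactly one free path $\Gamma$ to $(z,t)$: its last jump must be the last birth at $z$, and so on backwards.

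The intervals $(jh,(j+1)h]\subset(0,t]$, $j\in\Z$, are called \emph{slabs}. A slab is a \emph{loop} of a path if the path jumps exactly twice in it, from some $x$ to $x+e_1$ and back, and $x$ receives exactly one mark between the two jumps. As noted above, a bracken lineage has no loop.

Let $A_z$ be the event that $z\in\hat\xi_t$ and $\Gamma$ has no loop. Write $n(\Gamma)$ for the number of jumps of $\Gamma$ and $q(\Gamma)$ for the number of slabs in which it does not jump.

\begin{lemma}\label{tilt}
$m_t(y,z)\le g_t(z-y):=\E\,[\theta^{n(\Gamma)};A_z]$.
\end{lemma}

\begin{proof}
We may assume $\eta_0(y)=1$. Consider the step functions $\gamma$ from $(y,0)$ to $(z,t)$ with $n$ jumps, all in $\V$. Let $\int_nd\gamma$ denote summation over their sites and integration over their ordered jump times. The arrows open to the brackens have rate $\lambda_1/N$, so the multivariate Mecke formula (Last and Penrose 2017, Theorem 4.4) gives
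$$m_t(y,z)=\sum_{n\ge0}(\lambda_1/N)^n\int_nP^\gamma(\gamma\text{ is a bracken lineage})\,d\gamma.$$
Here $P^\gamma$ is the law of the graphical representation with an arrow open to the brackens added at each jump of $\gamma$.

On the event in the integral, every added arrow starts from a bracken. Making these arrows common thus leaves the evolution of $\eta$ unchanged. After this change $\gamma$ has no loop. It is also free, since its jumps land on vacant sites and these lie outside $\hat\xi$. Writing $\hat P^\gamma$ for the law with common arrows added, we get
$$m_t(y,z)\le\sum_{n\ge0}\theta^n(\lambda/N)^n\int_n\hat P^\gamma(\gamma\text{ is free and has no loop})\,d\gamma.$$
By the Mecke formula for the common arrows and the uniqueness of $\Gamma$, the right-hand side is $\E\,[\theta^{n(\Gamma)};A_z]$.
\end{proof}

\begin{lemma}\label{pattern}
$\E\,[(1+p)^{q(\Gamma)};A_z]\le1$.
\end{lemma}

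\begin{proof}
Fix a set $J$ of slabs and sites $\mathbf x=(x_j)_{j\in J}$. Let $A(J,\mathbf x)$ be the event that $A_z$ occurs and that, for each $j\in J$, the path $\Gamma$ stays at $x_j$ without jumping during slab $j$. Let $A'(J,\mathbf x)$ be the event that $z\in\hat\xi_t$, that the set of loops of $\Gamma$ is $J$, and that $\Gamma$ is at $x_j$ at the start of each slab $j\in J$. We claim that
\begin{equation}\label{surgery}
P(A'(J,\mathbf x))\ \ge\ p^{|J|}\,P(A(J,\mathbf x)).
\end{equation}

In each slab $j\in J$, resample independently the marks at $x=x_j$ and $x'=x_j+e_1$ and the common arrows with an endpoint in $\{x,x'\}$. This preserves the law of the graphical representation. The resampled processes have total rate at most $2+4\lambda$. So with probability at least $p$ they consist of exactly the following five events, in this order:
$$\text{mark at }x',\quad\text{arrow }x\to x',\quad\text{mark at }x,\quad\text{arrow }x'\to x,\quad\text{mark at }x'.$$
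Suppose that this happens in all slabs of $J$ and that the original configuration is in $A(J,\mathbf x)$. Let $\hat\xi'$ be the new contact process.

If $\hat\xi'\subset\hat\xi$ at the start of a slab of $J$, the same holds at its end. Indeed, the sites other than $x,x'$ have only lost incoming arrows, and at the end of the slab $x\in\hat\xi$ and $x'\notin\hat\xi'$. By monotonicity, $\hat\xi'\subset\hat\xi$ at all times outside the interiors of the slabs of $J$.

Let $\Gamma'$ be $\Gamma$ with the detour $x\to x'\to x$ inserted in each slab of $J$. It meets no mark. Its new jumps land on sites just emptied by a mark. Its old jumps land outside $\hat\xi$, hence outside $\hat\xi'$. So $\Gamma'$ is the free path to $(z,t)$ in the new configuration. Each slab of $J$ is a loop of $\Gamma'$, and nothing has changed in the other slabs. This proves \eqref{surgery}.

The events $A'(J,\mathbf x)$ are pairwise disjoint. Summing \eqref{surgery} over $(J,\mathbf x)$ and using the binomial formula gives the lemma.
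\end{proof}

We can now prove \eqref{goal}. If $n(\Gamma)\le3\lambda t$, then $q(\Gamma)\ge3\lambda t-1$ and $\|z-y\|_\infty\le3\lambda Rt$, and we apply Lemma \ref{pattern}. Otherwise we count all paths that use common arrows and meet no mark. This gives
$$\sum_zg_t(z)\ \le\ (6\lambda Rt+1)^d\,(1+p)\Big(\frac{\theta}{1+p}\Big)^{3\lambda t}+e^{-t}\sum_{n>3\lambda t}\frac{(\theta\lambda t)^n}{n!}.$$
By \eqref{constants}, the first term decays exponentially, and the second is at most $\exp(-t-3\lambda t+e\theta\lambda t)\le e^{-t}$. Theorem \ref{decay}a follows.

\section{Proof of Theorem \ref{decay}b}\label{convergence}

We show that a surviving population eventually covers $\bar\xi_t$ locally, whatever the parameters. Complete convergence then reduces to the local disappearance of the brackens. Both facts will be used again in Sect.~\ref{exclusion}.

\begin{lemma}\label{cover}
For all $\lambda_1,\lambda_2,\eta_0$ and $x$, we have $P(\tau=\infty,\ x\in\bar\xi_t,\ \eta_t(x)=0)\to0$.
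\end{lemma}

\begin{proof}
We may assume $\rho>0$. Let $F$ be the event that, for some site $y$ and integer $n\ge0$, the process $\xi^{y,n}$ survives and at all times consists of sites occupied in $\eta$. By \eqref{couple}, it is enough to show that $F$ occurs a.s.\ on $\{\tau=\infty\}$. By the Markov property and L\'evy's 0--1 law, this follows if $P(F)$ is bounded below uniformly over nonempty initial configurations. So let $\eta_0(y)\ne0$.

If $\lambda_1\ge\lambda_2$, beech paths use only common arrows. Then $\xi^{y,0}_t$ is always occupied and $P(F)\ge\rho$.

If $\lambda_1<\lambda_2$, assume first that there is no bracken within distance $\ell$ of $y$. Let $\Omega=\{(z,s):s\ge0,\ \|z-y\|_\infty\le k(1+s)\}$. We make three successive choices, none depending on $\eta_0$.
\begin{enumerate}
\item By finite speed, choose $k$ so that $\xi^{y,0}$ leaves $\Omega$ with probability at most $\rho/4$.
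\item By Theorem \ref{decay}a and \eqref{persist}, choose $T$ so that $\Omega$ contains a bracken after time $T$ with probability at most $\rho/4$.
\item By finite speed, choose $\ell$ so that $\Omega$ contains a bracken before time $T$ with probability at most $\rho/4$.
\end{enumerate}
With probability at least $\rho/4$, the process $\xi^{y,0}$ survives and never meets a bracken. It then consists of beeches, so $P(F)\ge\rho/4$.

A general configuration reaches this situation at time 1 if, during $[0,1]$, each site within distance $\ell$ of $y$ receives a $\bullet$, no $\times$ and no arrow. This event has a fixed positive probability.
\end{proof}

\begin{propo}\label{reduction}
If $P(\eta_t(x)=1)\to0$ for all $x$ and $\eta_0$, then complete convergence holds.
\end{propo}

\begin{proof}
Fix $T$ and trace back the ancestry of a beech at $(x,t)$. We find a beech path to $(x,t)$ that starts either at time $t-T$ or at the conversion of a bracken after time $t-T$. By finite speed and \eqref{persist}, the probability of the second case tends to 0. Hence
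$$\limsup_{t\to\infty}P(\eta_t(x)=2,\ x\notin\bar\xi_t)\ \le\ P(\text{a beech path joins }\Z^d\times\{-T\}\text{ to }(x,0))-\rho,$$
and the right-hand side tends to 0 as $T\to\infty$.

Together with Lemma \ref{cover}, this shows that on $\{\tau=\infty\}$ the configurations $\eta_t$ and $2\cdot\mathbf 1_{\bar\xi_t}$ agree on a given finite set, except with probability tending to 0. Finally, the restriction of $\bar\xi_t$ to that set is asymptotically independent of $\{\tau=\infty\}$. Indeed, it is approximated by a function of the graphical representation on $[t-T,t]$, while $\{\tau=\infty\}$ is approximated by $\{\tau>T\}$.
\end{proof}

Theorem \ref{decay}b follows from this proposition and Theorem \ref{decay}a.

\section{The limiting process and proof of Theorem \ref{slope}c}\label{limit}

We first show that $\zeta^\theta$ decays exponentially for all $\theta<\theta_c$. We then bound $\theta_c$ and couple $\zeta^\theta$ with $\eta$ in a finite box.

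Attach to each $\times$ at a site $x$ an independent random set $S\subset x+\V$. It consists of $G$ independent uniform neighbors of $x$, repetitions allowed, where $G\ge1$ is geometric with mean $\theta$. The probability that $S$ meets a given set of $k$ neighbors is $1-\E\,(1-k/N)^G=f_\theta(k)$. We also allow $\theta=\infty$, with $S=x+\V$ and $f_\infty(k)=\mathbf 1_{\{k\ge1\}}$.

An \emph{$S$-path} is a step function that meets no $\bullet$ and jumps from $y$ to $x$ only at the time of a $\times$ at $x$ whose set contains $y$. The sites reached by $S$-paths from $A\times\{0\}$ form a version $\zeta^A_t$ of the process $\zeta^\theta$. It is therefore additive in $A$ and stochastically increasing in $\theta$. We write $P^\theta$ for the law of this construction. We also consider the process $\zeta^{\theta,\delta}$ in which the $\bullet$'s have rate $\delta\ge1$, and denote its generator on finite sets by $\mathcal G$.

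For $\alpha>0$, a finite set $A$ and a function $\varphi$ with $|\varphi(A)|\le C|A|$, put
$$H(A)=\int_0^\infty e^{-\alpha t}\,\E|\zeta^A_t|\,dt,\qquad\av\varphi=\int_0^\infty e^{-\alpha t}\,\E\,\varphi(\zeta^{\{0\}}_t)\,dt,\qquad\chi=H(\{0\}).$$
The moments of $|\zeta^A_t|$ grow at most polynomially. Hence these integrals converge, and
\begin{equation}\label{resolvent}
(\alpha-\mathcal G)H(A)=|A|,\qquad\av{(\alpha-\mathcal G)\varphi}=\varphi(\{0\}).
\end{equation}
Let $\Delta_y(A)=H(A\cup\{y\})-H(A\setminus\{y\})$. By additivity, $0\le\Delta_y(A)\le\chi$ and $\Delta_y(A)$ is nonincreasing in $A$. Write $k_y=|A\cap(y+\V)|$.

The next lemma uses the argument of Swart (2018) for the contact process. See Campailla and Swart (2026) for sharpness in a general class of additive systems.

\begin{lemma}\label{swart}
Let $\theta\in[1,\infty]$ and $\delta>1$. If $\int_0^\infty\E|\zeta_t^{\{0\}}|\,dt=\infty$ for $\zeta^{\theta,\delta}$, then $\zeta^{\theta,1}$ survives from one site with positive probability.
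\end{lemma}

\begin{proof}
We have $0\le H(A)/\chi\le|A|$, and $\chi\to\infty$ as $\alpha\downarrow0$. Along a subsequence, $H/\chi$ converges pointwise to a function $\bar H$ with $\bar H(\varnothing)=0$, $\bar H(\{0\})=1$ and increments $\bar\Delta_y\in[0,1]$. By \eqref{resolvent}, $\mathcal G\bar H=0$, that is,
$$\sum_{y\notin A}f_\theta(k_y)\bar\Delta_y=\delta\sum_{y\in A}\bar\Delta_y.$$
Define $\varepsilon>0$ by $e^{2\varepsilon}=\delta$, and let $\mathcal G_1$ be the generator with death rate 1. Then
$$e^{\varepsilon\bar H}\,\mathcal G_1e^{-\varepsilon\bar H}\ \le\ -\varepsilon e^{-\varepsilon}\sum_{y\notin A}f_\theta(k_y)\bar\Delta_y+\varepsilon e^{\varepsilon}\sum_{y\in A}\bar\Delta_y\ =\ 0.$$
So $\exp(-\varepsilon\bar H(\zeta_t^{\theta,1}))$ is a bounded supermartingale, and the extinction probability from one site is at most $e^{-\varepsilon}$.
\end{proof}

We need to exchange an increase of $\delta$ for an increase of $\theta$, in the manner of Aizenman and Grimmett (1991). The difficulty is that $f_\theta(N)=1$ does not depend on $\theta$. We therefore treat the completely surrounded empty sites separately, and set
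$$W(A)=\sum_{y\in A}\Delta_y(A),\qquad Q(A)=\sum_{y\notin A,\ 0<k_y<N}\Delta_y(A),\qquad J(A)=\sum_{y\notin A,\ k_y=N}\Delta_y(A).$$

\begin{lemma}\label{exchange}
If $N\ge4$, then $\av W\le2\av Q+2\chi$.
\end{lemma}

\begin{proof}
The first identity in \eqref{resolvent} gives $\delta W\le J+Q+|A|$, so
\begin{equation}\label{WJ}
\delta\av W\le\av J+\av Q+\chi.
\end{equation}
Write $J=\sum_y\varphi_y$, where $\varphi_y=\Delta_y\mathbf 1_{\mathcal H_y}$ and $\mathcal H_y=\{A:y\notin A,\ k_y=N\}$. Let $A^x$ be $A$ flipped at $x$, and let $c(x,A)$ be the rate of this flip.

Suppose $A\in\mathcal H_y$. All neighbors of $y$ are occupied, so adding $y$ to $A$ changes no rate at a site $x\ne y$. Subtracting \eqref{resolvent} at $A$ from \eqref{resolvent} at $A\cup\{y\}$ yields
$$\sum_{x\ne y}c(x,A)\,[\Delta_y(A^x)-\Delta_y(A)]=(1+\delta+\alpha)\Delta_y(A)-1.$$
The terms with $x\in y+\V$ are deaths, so they are nonnegative. The remaining terms thus sum to at most $(1+\delta+\alpha)\Delta_y(A)$. The flips at $y$ and its neighbors lead out of $\mathcal H_y$ and have total rate $1+N\delta$. Hence
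$$(\mathcal G-\alpha)\varphi_y(A)\le-(N-1)\,\delta\,\Delta_y(A).$$

If $A\notin\mathcal H_y$, at most one flip leads into $\mathcal H_y$. If it is the death of $y\in A$, it contributes $\delta\Delta_y(A)$ to $\mathcal G\varphi_y(A)$. Otherwise $y\notin A$, $k_y=N-1$, and the flip is a birth at the last empty neighbor $x$. This contributes at most $\Delta_y(A\cup\{x\})\le\Delta_y(A)$. Summing over $y$,
$$(\mathcal G-\alpha)J\le-(N-1)\,\delta J+\delta W+Q.$$
Since $J(\{0\})=0$, the second identity in \eqref{resolvent} and \eqref{WJ} give
$$3\av J\le\delta\av W+\av Q\le\av J+2\av Q+\chi.$$
Thus $\av J\le\av Q+\chi/2$, and we substitute this in \eqref{WJ}.
\end{proof}

\begin{propo}\label{sharp}
Suppose that $N\ge4$ and $1\le\theta<\theta_c$, or that $N=2$ and $\theta=\infty$. Then the process $\zeta^\theta$ satisfies $\E|\zeta^{\{0\}}_t|\le Ce^{-\beta t}$ for some $C,\beta>0$.
\end{propo}

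\begin{proof}
If $N=2$, then $f_\infty(k)\le k$, so $\zeta^\infty$ is dominated by the contact process on $\Z$ with rate 1 per neighbor. That process is strictly subcritical (Harris 1974), and its expected size decays exponentially (Bezuidenhout and Grimmett 1991).

Let $N\ge4$ and fix $\theta'\in(\theta,\theta_c)$. For $0<k<N$, the derivative $\partial_\theta f_\theta(k)=k(N-k)/(\theta k+N-k)^2$ is at least $c=(\theta'N)^{-2}$ on $[1,\theta']$. Consider the parameters $(\theta+2s/c,\,1+s)$ for $0\le s\le s_0=c(\theta'-\theta)/2$, and index all quantities by $s$. By \eqref{resolvent},
$$\chi_{s'}-\chi_s=\av{(\mathcal G_{s'}-\mathcal G_s)H_s}_{s'}.$$
For a fixed $\varphi$ with $|\varphi(A)|\le C|A|$, coupling and dominated convergence show that $\av\varphi_{s'}$ is continuous in $s'$. So $\chi_s$ is differentiable, and Lemma \ref{exchange} gives
$$\frac{d\chi_s}{ds}\ \ge\ 2\av Q-\av W\ \ge\ -2\chi_s.$$
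Hence $\chi_0\le e^{2s_0}\chi_{s_0}$. Since $\zeta^{\theta',1}$ dies out, Lemma \ref{swart} shows that $\chi_{s_0}$ stays bounded as $\alpha\downarrow0$. Therefore $\E|\zeta^{\{0\}}_t|$ is integrable for $\zeta^{\theta,1}$, and in particular less than 1 at some time. It is submultiplicative in $t$ by additivity, so it decays exponentially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slope}c]
The case $N=2$ follows from Proposition \ref{sharp}, so let $N\ge4$. Since $f_\theta(k)\le\theta k/(N+\theta-1)$, the process $\zeta^\theta$ is dominated by the contact process with parameter $N\theta/(N+\theta-1)$. For $\theta<(N-1)/(N-2)$ this parameter is less than $N/(N-1)$, which is the lower bound of Harris (1974) for $\lambda_c$.

For the finiteness of $\theta_c$ we use the threshold contact process, which has death rate 1 and birth rate $b\,\mathbf 1_{\{k\ge1\}}$. If $N>2$, it has a nontrivial invariant measure for some $b<1$. The case $b=1$ is the theorem of Liggett (1994); for its extension to some $b<1$, see Handjani (1999) and Lanchier (2013). This fact is used nowhere else.

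Up to a time change, that process is $\zeta^{\infty,1/b}$. By additivity and translation invariance, $\E|\zeta^{\{0\}}_t|\ge P(0\in\zeta^{\Z^d}_t)$, which is bounded below. Lemma \ref{swart} then shows that $\zeta^{\infty,1}$ survives from one site. Among translation invariant attractive spin systems of a given finite range without spontaneous births, survival from one site is an open condition on the rates (Bezuidenhout and Gray 1994). Since $f_\theta\to f_\infty$, we get $\theta_c<\infty$.
\end{proof}

We finally find the sets $S$ in the graphical representation of $\eta$. Let $\theta\in[1,\infty)$ and $\lambda_1\ge\theta\lambda_2$. An arrow is \emph{stopping} if its label satisfies $U\le1/\theta$, so every common arrow is stopping. For a $\times$ at $(x,s)$, let $S(x,s)$ be the set of origins of the arrows into $x$ after time $s$, up to and including the first stopping one.

Given $u>0$, a finite box $\Lambda\times[a,b]$ is \emph{tame} if
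\begin{enumerate}
\item[(1)] the times $a$, $b$ and the times of the marks in the box are more than $u$ apart, and
\item[(2)] each $\times$ at a point $(x,s)$ of the box is followed by a stopping arrow into $x$ before time $s+u$.
\end{enumerate}

\begin{lemma}\label{tame}
Given a box and $\varepsilon>0$, there are $u\in(0,1)$ and $\lambda_*<\infty$, independent of $\theta$, with the following property. If $\lambda_1/\theta\ge\lambda_*$, then every event $F$ defined by the marks and the sets $S$ in the box satisfies
$$P(\text{the box is tame and }F\text{ occurs})\ \ge\ P^\theta(F)-\varepsilon.$$
The event on the left depends only on the marks in the box and the arrows pointing into it.
\end{lemma}

\begin{proof}
Choose $u$ so that (1) has probability at least $1-\varepsilon/2$, and condition on marks satisfying (1). The arrows into $x$ during $(s,s+u)$ are independent for the different $\times$'s $(x,s)$. Prolong each of these families by an independent Poisson family and read off the corresponding sets. These sets have exactly the law prescribed by $P^\theta$. They equal the sets $S(x,s)$ unless (2) fails, which has probability at most $|\Lambda|(b-a)e^{-u\lambda_1/\theta}$. The last claim holds because in a tame box $S(x,s)$ is determined by time $s+u<b$.
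\end{proof}

\section{Proof of Theorem \ref{slope}a}\label{exclusion}

We show that a large box typically stops all bracken lineages, provided that it contains an occupied site at its initial time. We then show that a long lineage cannot avoid such boxes. The second step uses the absence of percolation of dry sites, an idea of Durrett (1992) that Lanchier (2013) used in higher dimensions. We prove the version that we need.

Declare the sites of $\Z^{d+1}$ open independently with probability $p$. A site is \emph{wet} if it starts an infinite sequence of open sites with steps $(\pm e_1,-1)$, and \emph{dry} otherwise. Distances are taken in the sup norm. A \emph{chain} is a sequence of sites in which consecutive terms are at distance 1.

\begin{lemma}\label{dry}
If $p$ is close enough to 1, then for all $\ell$ the probability that a chain of dry sites joins 0 to distance $\ell$ is at most $e^{-\ell/6}$.
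\end{lemma}

\begin{proof}
For a dry site $z$, let $r(z)$ be the least $r\ge1$ such that $z$ starts no sequence of $r$ open sites with the above steps. The event $\{r(z)=r\}$ depends only on the ball $B(z,r)$. Fix $a>0$ with
$$\sum_{r\ge1}(13r^2)^{d+1}(ea)^r\le\tfrac12.$$
The contour estimate for planar oriented percolation (Durrett 1984, Sect.~10) gives $P(r(z)=r)\le a^r$ for all $r\ge1$ when $p$ is close to 1.

Given a dry chain, examine its balls $B(z,r(z))$ by decreasing radius, and keep each ball that is disjoint from those already kept. Every site of the chain is within distance $2r$ of the center of a kept ball of radius $r$. Following the chain and erasing loops, we obtain disjoint balls $B(z_j,r_j)$, $1\le j\le m$, with $r(z_j)=r_j$ and
$$\|z_1\|_\infty\le2r_1,\qquad\|z_{j+1}-z_j\|_\infty\le3(r_j+r_{j+1}),\qquad6\sum_jr_j\ge\ell.$$
Given the radii, there are at most $\prod_j(13r_j^2)^{d+1}$ choices of centers. By independence, each has probability at most $\prod_ja^{r_j}\le e^{-\ell/6}\prod_j(ea)^{r_j}$. Summing over the radii and over $m$ gives at most $e^{-\ell/6}\sum_{m\ge1}2^{-m}$.
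\end{proof}

Fix $\theta_0\in[1,\theta_c)$ if $N\ge4$, and let $\theta_0=\infty$ if $N=2$. By Theorem \ref{decay}, we only need to treat $\theta:=\lambda_1/\lambda_2\in[1,\theta_0]$. For this $\theta$ the stopping arrows are exactly the common ones, and $\lambda_1/\theta=\lambda_2$.

Fix a point $(x,t)$ and an integer $L\ge2R$. For $z\in\Z^{d+1}$, define a core and a box by
$$C_z=(x,t)+Lz+[0,L)^{d+1},\qquad B_z=(x,t)+Lz+[-3L,3L]^d\times[-2L,L].$$
We call $B_z=\Lambda\times[a,b]$ \emph{good} if
\begin{enumerate}
\item[(i)] it is tame;
\item[(ii)] every $S$-path inside it has duration less than $L$ and displacement less than $L$;
\item[(iii)] whenever $s=a$ or $s$ is the time of a mark in $B_z$, every site of $\Lambda$ is joined to every other by a path of common arrows inside $\Lambda\times(s,s+u)$.
\end{enumerate}

\begin{lemma}\label{good}
For each $\varepsilon>0$ there are $L$, $u$ and $\lambda_0$ such that $P(B_z\text{ is good})\ge1-3\varepsilon$ whenever $\lambda_2\ge\lambda_0$ and $1\le\theta\le\theta_0$.
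\end{lemma}

\begin{proof}
Measure time from the bottom of the box. An $S$-path of duration at least $\sqrt L+1$ contains a piece of duration $\sqrt L$ that starts at an integer time. A shorter $S$-path with displacement at least $L$ makes $k=\lceil L/R\rceil$ jumps in an interval of length $\sqrt L+2$ that starts at an integer time. By Proposition \ref{sharp} for $\theta_0$ and monotonicity in $\theta$,
$$P^\theta(\text{(ii) fails})\le CL^{d+1}\Big(e^{-\beta\sqrt L}+\frac{(N(\sqrt L+2))^k}{k!}\Big).$$
Choose $L$ so that this is at most $\varepsilon$, and then take $u$ and $\lambda_*$ from Lemma \ref{tame}. With $L$ and $u$ fixed, the probability of (iii) tends to 1 as $\lambda_2\to\infty$.
\end{proof}

\begin{lemma}\label{barrier}
Suppose that $B_z=\Lambda\times[a,b]$ is good, that $a\ge0$ and that $\eta_a$ has an occupied site in $\Lambda$. Then $C_z$ contains no bracken.
\end{lemma}

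\begin{proof}
By (i) and (iii), $\Lambda$ is fully occupied at time $a+u$, and again at time $s+u$ for each mark time $s$. So from time $a+u$ on, $\Lambda$ has at most one vacant site. Every birth at a site $y\in\Lambda$ then takes place less than $u$ after a $\times$ at some point $(y,s)$. If $y+\V\subset\Lambda$, the first common arrow into $y$ after time $s$ comes from an occupied site. The birth occurs no later than this arrow, so the parent belongs to $S(y,s)$.

Suppose that $C_z$ contains a bracken. Follow its lineage backwards for time $L$, stopping earlier if it moves a distance at least $L$. This piece lies after time $a+u$, and its sites have all their neighbors in $\Lambda$. Move each jump back to the time of the corresponding $\times$, starting slightly earlier if necessary. No $\bullet$ occurs in the time intervals involved. We thus obtain an $S$-path that violates (ii).
\end{proof}

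The events that $B_z$ is good have a dependence range that does not depend on $L$. By Lemma \ref{good} and the theorem of Liggett, Schonmann and Stacey (1997), we can choose $L,u,\lambda_0$ so that they dominate a product measure with $p$ as in Lemma \ref{dry}. We couple the two fields so that open sites have good boxes.

If $z$ is wet, then $\bar\xi$ meets the bottom of $B_z$. To see this, let $z=z_0,z_1,\dots$ be an infinite open sequence, and start the contact process from all of $\Z^d$ at the bottom time of $B_{z_k}$. Suppose that it meets the bottom of $B_{z_{j+1}}$. As in Lemma \ref{barrier}, it occupies all sites of that box but at most one after $L$ units of time, so it meets the bottom of $B_{z_j}$. By induction it meets the bottom of $B_z$, and we let $k\to\infty$.

Now fix $\ell$ and let $t\ge(\ell+2)L$. Let $F_t$ be the event that every point of $\bar\xi$ at the bottom of a box $B_z$ with $\|z\|_\infty\le\ell$ is occupied in $\eta$. This involves a bounded number of points, so $P(\tau=\infty,\ F_t^c)\to0$ by Lemma \ref{cover}.

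If $\eta_t(x)=1$, the cores visited by the lineage form a chain from 0 to distance $\ell$. On $F_t$, Lemma \ref{barrier} forces this chain to be dry. Hence
$$P(\eta_t(x)=1)\ \le\ P(t<\tau<\infty)+P(\tau=\infty,\ F_t^c)+e^{-\ell/6}.$$
Let $t\to\infty$ and then $\ell\to\infty$. Proposition \ref{reduction} now gives Theorem \ref{slope}a.

\section{Proof of Theorem \ref{slope}b}\label{coexistence}

Fix $\theta\in(\theta_c,\infty)$ and let $\lambda_1\ge\theta\lambda_2$. We show that the brackens follow all $S$-paths in a tame box, however small $\lambda_2$ is. A block construction for $\zeta^\theta$ then carries over to them.

\begin{lemma}\label{follow}
Let $\Lambda\times[a,b]$ be tame, with $a\ge0$. If $\eta_a(y)=1$ and an $S$-path inside the box joins $(y,a)$ to $(z,b)$, then $\eta_b(z)=1$.
\end{lemma}

\begin{proof}
We show by induction over the mark times $s$ that every site reached from $(y,a)$ at time $s+u$ holds a bracken. Nothing needs checking unless a new site $x$ is reached. In that case the mark is a $\times$ at $(x,s)$, and $S(x,s)$ contains a site $x'\in\Lambda$ that is already reached. By tameness, $x'$ holds a bracken throughout $[s,s+u]$.

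Just after the $\times$, the site $x$ holds no beech. The arrows into $x$ that precede the first one from $x'$ are not stopping, hence not common, so they cannot bring a beech. After the arrow from $x'$, the site $x$ therefore holds a bracken, and it keeps it at least until the next mark.
\end{proof}

We use the block estimate of Bezuidenhout and Grimmett (1990), which Bezuidenhout and Gray (1994) extended to translation invariant attractive spin systems of finite range. We state it with the geometry of Hartarsky and Szab\'o (2021), Theorem 4.1. The boxes need no tilt because our rates are invariant under reflections.

\begin{propo}[Bezuidenhout and Gray]\label{BG}
Suppose that $\zeta^\theta$ survives from one site with positive probability, and let $\varepsilon>0$. Then there are a finite set $D\ne\varnothing$, a time $T>0$ and a box $B=\prod_i[-w_i,w_i]$, with positive integers $w_i$, such that the following holds for all $(x,s)\in B\times[0,T]$. With $P^\theta$-probability at least $1-\varepsilon^2$, for each sign there is a point
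$$(y,t)\in(B\pm2w_1e_1)\times[7T,8T]$$
such that all of $(y+D)\times\{t\}$ is reached from $(x+D)\times\{s\}$ by $S$-paths inside $4B\times[0,8T]$.
\end{propo}

We first convert this into a statement at fixed times. Call $A\subset\Z^d$ \emph{fertile} if the event of the proposition, with $A\times\{T\}$ in place of $(x+D)\times\{s\}$, has probability at least $1-\varepsilon$. Supersets of fertile sets are fertile, and $\Z^d$ is fertile. By the Markov property and Markov's inequality, the set reached at time $T$ from $(x+D)\times\{s\}$ inside $4B$ is fertile with probability at least $1-\varepsilon$.

Start from a fertile set at time $T$, and apply this observation at the first time a copy of $D$ appears in each of the two targets. With $P^\theta$-probability at least $1-3\varepsilon$, the set $A'$ reached at time $8T$ inside $6B$ is such that $A'-2w_1e_1$ and $A'+2w_1e_1$ are both fertile.

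For $n\ge0$ and $m+n$ even, say that $(m,n)$ is \emph{occupied} if the set of brackens at time $7nT$, translated by $-2mw_1e_1$, is fertile. Take $\lambda_*$ from Lemma \ref{tame} for the box $6B\times[0,7T]$, and let $\lambda_1\ge\lambda_0:=\theta\lambda_*$. Condition on the process up to time $7nT$. By Lemmas \ref{tame} and \ref{follow}, each occupied site $(m,n)$ has an event of probability at least $1-4\varepsilon$ that makes both $(m\pm1,n+1)$ occupied. This event depends only on the marks in, and the arrows into,
$$(2mw_1e_1+6B)\times[7nT,7(n+1)T].$$
For a given $n$, two of these boxes are disjoint when their indices $m$ differ by more than 6, whatever $\varepsilon$ is.

Start from $\eta_0\equiv1$. If $\varepsilon$ is small enough, the comparison with dependent oriented percolation (Durrett 1995, Sect.~4) shows that $(0,2n)$ is occupied with probability at least $1/2$ for all large $n$. A fertile set meets $4B$. By translation invariance, $P(\eta_{14nT}(0)=1)$ is bounded below for large $n$. Since brackens are converted at rate 1, it follows that $\liminf_{t\to\infty}P(\eta_t(0)=1)>0$.

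By the Feller property, a limit point $\mu$ of the time averages of the law of $\eta_t$ is stationary. It is translation invariant and has a positive density of brackens. The configurations without brackens form an absorbing set, so $\mu$ conditioned on the presence of a bracken is again stationary and translation invariant. Under this measure there are a.s.\ infinitely many brackens. One unit of time later, infinitely many of their sites hold beeches. By stationarity there are a.s.\ infinitely many of both species, which proves Theorem \ref{slope}b.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aizenman, M. and Grimmett, G. (1991). Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63, 817--835.

van den Berg, J. and Kesten, H. (1993). Inequalities for the time constant in first-passage percolation. \emph{Ann. Appl. Probab.} 3, 56--80.

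Bezuidenhout, C. and Gray, L. (1994). Critical attractive spin systems. \emph{Ann. Probab.} 22, 1160--1194.

Bezuidenhout, C. and Grimmett, G. (1990). The critical contact process dies out. \emph{Ann. Probab.} 18, 1462--1482.

Bezuidenhout, C. and Grimmett, G. (1991). Exponential decay for subcritical contact and percolation processes. \emph{Ann. Probab.} 19, 984--1009.

Campailla, C. and Swart, J. M. (2026). Equivalence of finite and infinite survival and sharpness of the phase transition for additive particle systems. arXiv:2611.11441.

Durrett, R. (1984). Oriented percolation in two dimensions. \emph{Ann. Probab.} 12, 999--1040.

Durrett, R. (1992). Multicolor particle systems with large threshold and range. \emph{J. Theoret. Probab.} 5, 127--152.

Durrett, R. (1995). Ten lectures on particle systems. \emph{Lecture Notes in Math.} 1608, 97--201.

Finn, T. and Stauffer, A. (2022). Coexistence in competing first passage percolation with conversion. \emph{Ann. Appl. Probab.} 32. arXiv:2108.10559.

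Handjani, S. J. (1999). The complete convergence theorem for coexistent threshold voter models. \emph{Ann. Probab.} 27, 226--245.

Harris, T. E. (1974). Contact interactions on a lattice. \emph{Ann. Probab.} 2, 969--988.

Hartarsky, I. and Szab\'o, R. (2021). Generalised oriented site percolation. arXiv:2103.15621.

Kesten, H. (1963). On the number of self-avoiding walks. \emph{J. Math. Phys.} 4, 960--969.

Lanchier, N. (2003). Ecological succession model. arXiv:math/0306113.

Lanchier, N. (2005). Phase transitions and duality properties of a successional model. \emph{Adv. Appl. Probab.} 37, 265--278.

Lanchier, N. (2013). Stochastic spatial model of producer-consumer systems on the lattice. \emph{Adv. Appl. Probab.} 45. arXiv:1301.0119.

Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

Liggett, T. M. (1994). Coexistence in threshold voter models. \emph{Ann. Probab.} 22, 764--802.

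Liggett, T. M. (1999). \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer.

Liggett, T. M., Schonmann, R. H. and Stacey, A. M. (1997). Domination by product measures. \emph{Ann. Probab.} 25, 71--95.

Mountford, T., Barrios Pantoja, P. L. and Valesin, D. (2019). The asymmetric multitype contact process. \emph{Stochastic Process. Appl.} 129. arXiv:1803.01533.

Neuhauser, C. (1992). Ergodic theorems for the multitype contact process. \emph{Probab. Theory Related Fields} 91, 467--506.

Swart, J. M. (2018). A simple proof of exponential decay of subcritical contact processes. \emph{Probab. Theory Related Fields} 170, 1--9.

\endgroup
\end{document}
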